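\documentclass[11pt, letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Edge-Weighted Online Bipartite Matching without Weight-Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For edge-weighted online bipartite matching with free disposal, the greedy ratio of $1/2$ stood for many years, until Fahrbach, Huang, Tao, and Zadimoghaddam (FOCS 2020) obtained $0.5086$ by means of \emph{online correlated selection} (OCS). Their analysis follows each offline vertex separately at every weight-level, and later work has refined this method to reach higher ratios. We give a short and self-contained proof of their theorem, with the slightly better ratio $27/53 > 0.5094$.

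In our algorithm, an offline vertex stores two numbers and one coin. The analysis rests on a single linear recurrence for the expected weight that the vertex keeps. It needs no weight-levels, no factor-revealing linear program, and no theory of negative association.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Online bipartite matching models a market in which one side, such as a set of advertisers, is present from the start, while the other side, such as a stream of impressions, must be assigned as it appears. The best possible competitive ratio is $1-1/e$ in unweighted graphs, by Karp, Vazirani, and Vazirani~\cite{KVV90}, and also when the offline vertices carry weights, by Aggarwal et al.~\cite{AGKM11}.

When the weights are on the edges, a light edge accepted now can block a far heavier one later, and no constant ratio is possible. The usual remedy is \emph{free disposal}~\cite{FKMMP09}: an offline vertex may accept many edges, and it keeps the heaviest. Greedy is then $1/2$-competitive. Fahrbach, Huang, Tao, and Zadimoghaddam~\cite{FHTZ20} showed that one can do better, by giving a $0.5086$-competitive algorithm.

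\subsection{Our Contributions}

We prove their theorem from first principles, with a small gain in the constant.

\begin{theorem}
\label{thm:main}
Edge-weighted online bipartite matching with free disposal admits a randomized algorithm with competitive ratio $27/53 > 0.5094$. The algorithm spends $O(1)$ arithmetic operations per offline vertex on each arrival.
\end{theorem}

We keep the architecture of~\cite{FHTZ20}. A deterministic rule nominates two candidates for each online vertex, and an \emph{online correlated selection} (OCS) picks one of them, favoring a candidate that was unlucky last time. What changes is the guarantee that connects the two parts.

In~\cite{FHTZ20}, the weight kept by a vertex is written as an integral over weight-levels, following Devanur et al.~\cite{DHKMY16}. The edges above a given level form an arbitrary subsequence of the vertex's nominations. Hence the OCS must be analyzed on arbitrary subsequences, and the dual solution must compensate, level by level, for the gaps in them.

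We instead bound the gain from a new edge of weight $w$, at a vertex currently keeping weight $M$, by the linear expression $w-M$. After this step, the OCS matters only through the correlation of $M$ with two individual coins. Bounding these two correlations gives a linear recurrence for $\E[M]$ (Theorem~\ref{thm:ocs}). The dual variables can then be updated linearly too, and one induction compares them with the recurrence (Lemma~\ref{lem:vertex}).

Section~\ref{sec:ocs-intro} describes the OCS, Section~\ref{sec:matching} deduces Theorem~\ref{thm:main} from its guarantee, and Section~\ref{sec:ocs} proves the guarantee. No outside result is used.

\subsection{Related Works}

We mention only the closest results; Mehta~\cite{Mehta13} surveys the wider area.

\paragraph{Better Ratios.}
The paper~\cite{FHTZ20} merged the work of Fahrbach and Zadimoghaddam~\cite{FZ17} with its simplifications by Huang and Tao~\cite{HT19,Huang19}. The ratio was raised to $0.5093$ by Shin and An~\cite{SA21}, to $0.519$ by Gao et al.~\cite{GHHNYZ21}, and to $0.5368$ by Blanc and Charikar~\cite{BC21}. The last two papers also simplify the reduction from matching to OCS, replacing the factor-revealing linear program by a closed formula. Both retain weight-levels and need an OCS guarantee for subsequences with gaps. Recently, Huang, Patton, Yang, and Zhao~\cite{HPYZ26} reached $0.556$ by tracking a measure at each weight-level, and Farhadi and Hajiaghayi~\cite{FH26} reached $0.6$ with a computer-assisted proof. Our goal is a short proof, and we do not compete with these records.

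\paragraph{Borrowed Ideas.}
Correlating consecutive occurrences of a vertex is the idea of~\cite{FHTZ20}. Giving each vertex a private sequence of negatively correlated bids, and noting that correlation among its rivals' bids can only help it, is due to Blanc and Charikar~\cite{BC21}; it is developed into a general framework in~\cite{HPYZ26}. Our bids can be viewed as a one-bit version of their age process. Allowing a candidate to be repeated, which removes the need for several types of rounds, appears in the simplified reductions of~\cite{BC21,GHHNYZ21}. Prices that are linear combinations of past edge weights were used by Feldman et al.~\cite{FKMMP09} for large capacities. For dual variables as prices and surpluses in online matching, see~\cite{DJK13,EFFS21}. To our knowledge, the recurrence for arbitrary weights and the price rule that exploits it are new.

\section{Preliminaries}
\label{sec:preliminaries}

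An instance consists of a finite set $L$ of offline vertices, a finite sequence $R$ of online vertices, and a weight $w_{ij} \ge 0$ for each $i \in L$ and $j \in R$; a missing edge has weight zero. The instance is fixed before the algorithm tosses any coins. The algorithm knows $L$. When $j$ arrives, the algorithm learns the weights $(w_{ij})_{i \in L}$ and assigns $j$ to at most one offline vertex. Its value $\ALG$ is the sum, over $i \in L$, of the largest weight assigned to $i$ (zero if there is none). It is \emph{$\Gamma$-competitive} if $\E[\ALG] \ge \Gamma \cdot \OPT$ on every instance, where $\OPT$ is the maximum weight of a matching.

We add to $L$ a \emph{dummy} vertex whose edges all have weight zero. Assigning $j$ to the dummy means leaving $j$ unmatched. We use the primal-dual method in the following standard form.

\begin{lemma}
\label{lem:duality}
If nonnegative numbers $\alpha_i$ and $\beta_j$ satisfy $\alpha_i + \beta_j \ge w_{ij}$ for all $i \in L$ and $j \in R$, then $\OPT \le \sum_{i} \alpha_i + \sum_{j} \beta_j$.
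\end{lemma}

\begin{proof}
Sum the inequality over the edges of an optimal matching.
\end{proof}

Throughout, a \emph{coin} is a uniformly random element of $\{-1,+1\}$, distinct coins are independent, and $x^+ = \max\{x,0\}$.

\section{Online Correlated Selection: The Rule}
\label{sec:ocs-intro}

An OCS is shown a fixed sequence of ordered pairs of elements, one pair at a time, and selects an element from each. We allow a pair $(i,i)$. It counts as two occurrences of $i$, and $i$ is selected from it with certainty.

Our OCS is Algorithm~\ref{alg:ocs}. A coin that shows $+1$ raises its owner's current bid and lowers the next one, while a coin that shows $-1$ does the opposite.

\begin{algorithm}[ht]
\caption{Selection by bidding.}
\label{alg:ocs}
\smallskip
\textbf{State:} each element $i$ stores a coin $c_i$, first tossed at the start.

\smallskip
\textbf{When a pair arrives:}
\begin{enumerate}
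    \item For each entry $i$ of the pair in turn: toss a fresh coin $c$, let $i$ bid $2c - c_i$, and set $c_i \gets c$.
    \item Select the entry with the higher bid, breaking a tie with another fresh coin.
\end{enumerate}
\end{algorithm}

Suppose that element $i$ occurs $n$ times, and attach fixed weights $w_1, \dots, w_n \ge 0$ to its occurrences in order. The \emph{reward} of $i$ is the largest $w_t$ such that $i$ is selected from the pair containing its $t$-th occurrence, or zero if $i$ is never selected.

\begin{theorem}
\label{thm:ocs}
For any such element and weights, there are numbers $m_0 = 0, m_1, \dots, m_n$ such that the expected reward under Algorithm~\ref{alg:ocs} is at least $m_n$, and for $1 \le t \le n$:
\begin{equation}
    \label{eqn:recurrence}
    m_t - m_{t-1} \ge \frac{g_t}{2} + \frac{g_{t-1}}{32}~,
    \qquad \text{where } g_t = w_t - m_{t-1} \text{ and } g_0 = 0~.
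\end{equation}
\end{theorem}

Think of $m_t$ as the expected reward from the first $t$ occurrences. Independent selections would give the term $g_t/2$, and the term $g_{t-1}/32$ is the effect of the stored coin. We prove the theorem in Section~\ref{sec:ocs}, after showing how to use it.

\section{From Selection to Edge-Weighted Matching}
\label{sec:matching}

\subsection{The Pricing Algorithm}

Each offline vertex posts a price. An online vertex twice nominates the offline vertex that leaves it the largest \emph{surplus}, meaning weight minus price, and the OCS decides between the two nominees. See Algorithm~\ref{alg:matching}.

\begin{algorithm}[ht]
\caption{Edge-weighted matching by posted prices.}
\label{alg:matching}
\smallskip
\textbf{State:} each $i \in L$ stores a price $\alpha_i$ and its latest surplus $s_i$, both initially $0$.

\smallskip
\textbf{When an online vertex $j$ arrives:}
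\begin{enumerate}
    \item Do the following twice:
    \begin{enumerate}
        \item Nominate an $i \in L$ that maximizes the surplus $u = w_{ij} - \alpha_i$, breaking ties in a fixed order.
        \item Set $\alpha_i \gets \alpha_i + (25u + 2s_i)/52$, and then $s_i \gets u$.
    \end{enumerate}
    \item Pass the two nominees, which may coincide, to Algorithm~\ref{alg:ocs}. Assign $j$ to the selected one.
\end{enumerate}
\end{algorithm}

Step~1 never looks at a coin. Thus the instance determines all prices, surpluses, and pairs, and Theorem~\ref{thm:ocs} applies. By induction, the dummy's price and surpluses are always zero. Since the dummy is always available, every nomination has surplus $u \ge 0$, and so prices never decrease.

\subsection{Primal-Dual Analysis: A Single Offline Vertex}

\begin{lemma}
\label{lem:vertex}
Let $\alpha_i$ be the final price of an offline vertex $i$, and let $S_i$ be the total surplus of its nominations. The expected weight kept by $i$ is at least $\frac{27}{53}\left(\alpha_i + \frac{1}{2} S_i\right)$.
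\end{lemma}

\begin{proof}
Suppose that $i$ is nominated $n$ times. Let $w_t$ and $u_t$ be the edge weight and the surplus of the $t$-th nomination, and let $p_t$ be the price just after it. With $p_0 = u_0 = 0$, we have:
\begin{equation}
    \label{eqn:price}
    u_t = w_t - p_{t-1} \ge 0~,
    \qquad
    p_t - p_{t-1} = \frac{25u_t + 2u_{t-1}}{52}~.
\end{equation}
The weight kept by $i$ is its reward for the weights $w_1, \dots, w_n$. Take $m_t$ and $g_t$ from Theorem~\ref{thm:ocs}, and put $e_t = m_t - p_t$ and $e_{-1} = 0$. Then $g_t = u_t - e_{t-1}$ for $0 \le t \le n$. Subtracting the price increment from Eqn.~\eqref{eqn:recurrence} gives, for $1 \le t \le n$:
\[
    e_t - e_{t-1} \ge \frac{u_t - e_{t-1}}{2} + \frac{u_{t-1} - e_{t-2}}{32} - \frac{25u_t + 2u_{t-1}}{52}~.
\]
Since $\frac{2}{52} - \frac{1}{32} = \frac{3}{8} \cdot \frac{1}{52}$, this rearranges to:
\[
    z_t \ge \frac{3}{8}\, z_{t-1} + \frac{e_{t-2}}{64}~,
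    \qquad \text{where } z_t = e_t - \frac{e_{t-1}}{8} - \frac{u_t}{52}~.
\]
Starting from $z_0 = e_0 = e_{-1} = 0$, induction shows that both $z_t$ and $e_t = z_t + e_{t-1}/8 + u_t/52$ are nonnegative for all $t$. In particular, $u_n \le 52 e_n \le 53 e_n$.

Summing the increments in Eqn.~\eqref{eqn:price} gives $27 S_i = 52 p_n + 2u_n$. As $\alpha_i = p_n$, we conclude:
\[
    27\left(\alpha_i + \tfrac{1}{2} S_i\right) = 53 p_n + u_n \le 53 (p_n + e_n) = 53 m_n~. \qedhere
\]
\end{proof}

\subsection{Primal-Dual Analysis: Feasibility and the Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha_i \ge 0$ be the final price of $i$, and let $\beta_j \ge 0$ be the average surplus of the two nominations made by $j$. Each nomination maximizes the surplus at the current prices, which are at most the final ones. Hence $\beta_j \ge w_{ij} - \alpha_i$ for every $i$. Moreover, $\sum_j \beta_j = \frac{1}{2} \sum_i S_i$, since each side is half the total surplus of all nominations. By Lemmas~\ref{lem:vertex} and~\ref{lem:duality}:
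\[
    \E[\ALG]
    \ge \frac{27}{53} \sum_{i \in L} \left(\alpha_i + \tfrac{1}{2} S_i\right)
    = \frac{27}{53} \bigg( \sum_{i \in L} \alpha_i + \sum_{j \in R} \beta_j \bigg)
    \ge \frac{27}{53} \cdot \OPT~.
\]
Each arrival takes two scans of $L$ and a constant number of other operations.
\end{proof}

\subsection{Choosing the Constants}

The numbers in the price rule arise as follows. Consider the increment $(\frac{1}{2} - \varepsilon) u_t + 2\varepsilon u_{t-1}$ for a small $\varepsilon \ge 0$. The case $\varepsilon = 0$ mirrors the recurrence for independent selections and yields the ratio $1/2$. A positive $\varepsilon$ charges less at once and more one nomination later, when the stored coin takes effect. The induction above goes through if $2\varepsilon - \frac{1}{32} \le \frac{3}{8}\varepsilon$, and it yields the ratio $\frac{1+2\varepsilon}{2+2\varepsilon}$. We took the largest such value, $\varepsilon = 1/52$.

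\section{Online Correlated Selection: The Analysis}
\label{sec:ocs}

It remains to prove Theorem~\ref{thm:ocs}. Fix the element $i$ and the weights $w_1, \dots, w_n$. Let $\xi_0$ be the initial coin of $i$, and let $\xi_t$ be the fresh coin of its $t$-th occurrence. Its $t$-th bid is then $2\xi_t - \xi_{t-1}$.

We compare this bid with a \emph{rival bid} $2\zeta_t - \eta_t$. If the other entry of the pair is a different element, the rival bid is the bid of that element, with fresh coin $\zeta_t$ and stored coin $\eta_t$, and a tie is broken as in the algorithm. If the pair is $(i,i)$, then for the analysis only we give each of the two occurrences an imaginary rival, with new coins $\zeta_t, \eta_t$ and a new tie-breaking coin.

Let $X_t \in \{0,1\}$ indicate that $i$ wins the $t$-th comparison, and define:
\begin{equation}
    \label{eqn:max}
    M_0 = 0~, \qquad
    M_t = \max_{1 \le r \le t} X_r w_r = M_{t-1} + X_t \, (w_t - M_{t-1})^+~, \qquad
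    m_t = \E[M_t]~.
\end{equation}
If $X_t = 1$, then $i$ is selected from the corresponding pair; for a pair $(i,i)$ this is automatic. So the expected reward is at least $m_n$, and we only have to verify Eqn.~\eqref{eqn:recurrence}.

Write $H_t = (M_{t-1}, \xi_{t-1}, \eta_t)$. The coins $\xi_t$ and $\zeta_t$ and the $t$-th tie-breaking coin play no part in the first $t-1$ comparisons. Hence these three coins and $H_t$ are mutually independent.

\begin{lemma}
\label{lem:win}
For $1 \le t \le n$, we have
$\displaystyle \E[X_t \mid H_t, \xi_t] = \frac{1}{2} + \frac{\xi_t}{4} + \frac{\eta_t - \xi_{t-1}}{8}$.
\end{lemma}

\begin{proof}
Condition on $H_t$ and $\xi_t$. With probability $1/2$ we have $\zeta_t \ne \xi_t$. The fresh coins then decide the comparison, so $X_t = (1+\xi_t)/2$. Otherwise the fresh coins cancel and the smaller stored coin wins, with a tie broken fairly, so $X_t$ has mean $1/2 + (\eta_t - \xi_{t-1})/4$. Average the two cases.
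\end{proof}

\begin{lemma}
\label{lem:correlation}
For $1 \le t \le n$, we have $\E[\xi_t M_t] \ge g_t/4$ and $\E[\eta_t M_{t-1}] \le 0$.
\end{lemma}

\begin{proof}
Multiply the recursion in Eqn.~\eqref{eqn:max} by $\xi_t$, take expectations, and apply Lemma~\ref{lem:win}. The product of $\xi_t$ with any function of $H_t$ has mean zero, so only the term containing $\xi_t^2 = 1$ survives:
\[
    \E[\xi_t M_t] = \frac{1}{4}\, \E\big[(w_t - M_{t-1})^+\big] \ge \frac{w_t - m_{t-1}}{4} = \frac{g_t}{4}~.
\]

For the second inequality, it suffices to show that $M_{t-1}$ is nonincreasing in $\eta_t$ when all other coins are fixed. If the rival is imaginary, $M_{t-1}$ does not depend on $\eta_t$. Otherwise, $\eta_t$ is the coin stored by an element $i' \ne i$, and the first $t-1$ comparisons of $i$ belong to earlier pairs. In those pairs $\eta_t$ enters at most one bid, namely the bid of $i'$ for which it was tossed, and there its coefficient is $+2$. Raising a bid of $i'$ cannot turn a loss for $i$ into a win, so it cannot increase $M_{t-1}$.
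\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ocs}]
Drop the positive part in Eqn.~\eqref{eqn:max} and apply Lemma~\ref{lem:win}. Coins have mean zero and $\xi_t$ is independent of $M_{t-1}$, so:
\[
    m_t - m_{t-1}
    \ge \E\big[X_t \, (w_t - M_{t-1})\big]
    = \frac{g_t}{2} + \frac{\E[\xi_{t-1} M_{t-1}] - \E[\eta_t M_{t-1}]}{8}
    \ge \frac{g_t}{2} + \frac{g_{t-1}}{32}~.
\]
The last step is Lemma~\ref{lem:correlation}; for $t = 1$ it holds because $M_0 = g_0 = 0$.
\end{proof}

\section{Conclusion}

One stored coin and one remembered surplus per offline vertex suffice to beat greedy in edge-weighted online matching, and to recover the ratio of~\cite{FHTZ20}. The proof uses the free-disposal objective through a simple fact: an edge of weight $w$ adds at least $w - M$ to a vertex that keeps $M$. The stronger ratios of~\cite{BC21,HPYZ26} come from selection rules with many candidates and longer memory. It would be interesting to know whether such rules also admit an analysis by a scalar recurrence.

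\end{document}
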